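\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\evensidemargin\oddsidemargin
\numberwithin{equation}{section}

\newtheorem{PROP}{Proposition}
\newtheorem{LEM}{Lemma}
\newtheorem*{DEFI}{Definition}
\newtheorem*{THEA}{Theorem A}
\newtheorem*{THEB}{Theorem B}
\newtheorem*{THEC}{Theorem C}
\theoremstyle{definition}
\newtheorem{REMS}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\pb}{\mathbb{P}}
\newcommand{\rl}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\Un}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Comparing a stable density with its mirror image}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a stable density with index $\alpha\in(0,2)$, positive skewness parameter and mode $M$. We prove that $f(M+x)>f(M-x)$ for every $x>0$. This solves the problem of the perfect skewness of stable laws. More generally, we show that a L\'evy process of the extended Thorin class is perfectly skew to the right at all times if and only if its L\'evy density $\nu$ satisfies $\nu(x)\ge\nu(-x)$ for $x>0$. This fails in the self-decomposable class. When there are no negative jumps, we also show that $f(c+x)-f(c-x)$ changes sign at most once on $(0,\infty)$, whatever the centre $c$. Applications are given to Fr\'echet means and to the Mittag-Leffler distribution.
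\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

The subject of this paper is the asymmetry of real stable laws. A stable random variable of index $\alpha\in(0,2)$ is an infinitely divisible random variable with no Gaussian component and with L\'evy density
\begin{equation}\label{Levy}
\frac{c_+}{x^{1+\alpha}}\,\Un_{\{x>0\}}\;+\;\frac{c_-}{|x|^{1+\alpha}}\,\Un_{\{x<0\}},
\end{equation}
where $c_+,c_-\ge0$ are not both zero. Its skewness parameter is $\beta=(c_+-c_-)/(c_++c_-)$. Its density $f$ is smooth, and it is real-analytic outside at most one point, see Chapter 2 in \cite{Z}. It is unimodal \cite{Y}, and has therefore a unique mode $M$. Neither $f$ nor $M$ is explicit in general.

The parameter $\beta$ tells which of the two tails is heavier. The graphs of stable densities suggest much more: when the graph is folded along the vertical line through the mode, one branch seems to lie entirely above the other.

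\begin{DEFI}
A unimodal density $f$ is perfectly skew to the right if it has a mode $M$ such that
$$f(M+x)\;\ge\;f(M-x)\qquad\mbox{for almost every $x>0$.}$$
\end{DEFI}

Are all stable densities perfectly skew? In his paper on stochastic orderings of stable laws, Simon \cite[Section 6.1]{Si1} invoked this property as an empirical fact in the spectrally negative case. Hasebe, Simon and Wang \cite{HSW} proved it for whale-shaped densities, a class which contains the one-sided \emph{free} stable densities. They describe the classical case as a challenging open problem, going back to the introduction of Hall's paper \cite{H}. Our first result answers the question for all values of the parameters.

\begin{THEA}
Let $f$ be a stable density with $\alpha\in(0,2)$, $\beta\in(0,1]$ and mode $M$. Then
$$f(M+x)\;>\;f(M-x)\qquad\mbox{for every $x>0$.}$$
\end{THEA}

The case $\beta<0$ follows by reflection. Self-similarity plays no r\^ole in the proof, and the natural framework is the extended Thorin class $\cT$. It consists of the non-degenerate infinitely divisible laws, with arbitrary drift and Gaussian component, whose L\'evy density has the form
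$$\frac{k_+(x)}{x}\,\Un_{\{x>0\}}\;+\;\frac{k_-(|x|)}{|x|}\,\Un_{\{x<0\}}$$
with $k_+$ and $k_-$ completely monotonic. These are the non-degenerate weak limits of translated finite linear combinations of independent Gamma random variables, and the coefficients can be taken positive when $k_-=0$. We refer to Chapters 3 and 7 in \cite{B}. Being self-decomposable, all these laws have unimodal densities \cite{Y}.

\begin{THEB}
Let $\{X_\tau,\,\tau\ge0\}$ be a L\'evy process such that the law of $X_1$ is in $\cT$. The density of $X_\tau$ is perfectly skew to the right for every $\tau>0$ if and only if
$$k_+(r)\;\ge\;k_-(r)\qquad\mbox{for every $r>0$.}$$
\end{THEB}

This applies for instance to every law obtained from a symmetric element of $\cT$ by a positive exponential tilt, and so to the variance-gamma, CGMY and generalized hyperbolic families. It also applies to a Gaussian quadratic form $\sum\lambda_iN_i^2-\sum\mu_i{N'_i}^2$ as soon as $\lambda_i\ge\mu_i\ge0$ for all $i$. We will see in Remark \ref{Dick} that $\cT$ cannot be replaced by the class of self-decomposable laws.

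Our last result concerns the case without negative jumps, where the mirror can be placed anywhere.

\begin{THEC}
Let $f$ be the density of a law in $\cT$ with $k_-=0$. For every $c\in\rl$ there exists $x_c\in[0,\infty]$ such that, almost everywhere,
$$f(c+x)\le f(c-x)\quad\mbox{on $(0,x_c)$}\qquad\mbox{and}\qquad f(c+x)\ge f(c-x)\quad\mbox{on $(x_c,\infty)$.}$$
\end{THEC}

Geometrically, the left flank of $f$ is steeper than the right flank at every height. The theorem covers the positive stable laws, the spectrally positive stable laws and all generalized Gamma convolutions. It implies that the Fr\'echet $p$-means of these laws increase with $p$. This property is called true skewness in \cite{Ko,KNPW}, where it was checked on explicit densities such as the Gamma, log-normal and L\'evy densities.

The closest earlier work is the proof that stable densities are bell-shaped, due to Simon \cite{Si2} in the one-sided case and to Kwa\'snicki \cite{Kw} in the whole class $\cT$. We borrow from these two papers a factorization into a P\'olya frequency function and an exponential mixture, and the idea of counting sign changes on the second factor. We do not apply this count to $f(M+x)-f(M-x)$, which is not a convolution transform of $f$. We apply it to the response of a measure of skewness to a small amount of additional jumps of size $y$. At a putative worst counterexample, this response has at most three zeros in $y$, and two of them sit at the origin. Hence the counterexample gets worse either when positive jumps are removed, or when negative jumps are added. We do not know which alternative occurs, but both moves lead towards a symmetric law, and a minimum principle in two parameters gives a contradiction.

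The zeros are counted in Section 2. In Section 3 we introduce the two-parameter interpolation and use it a first time, to find the sign of $f'''(M)$. Theorems A and B are proved in Section 4, and Theorem C in Section 5. Section 6 contains the applications, one of which confirms a prediction of \cite{Si1} on the Mittag-Leffler distribution.

\smallskip

\noindent
{\bf Convention and notations.} Sums and products of random variables are independent, and $\bL$ is the unit exponential random variable. A density is called \emph{regular} if its law is in $\cT$ and has a non-zero Gaussian component. A regular density is positive and real-analytic, and all its derivatives are integrable and vanish at infinity. When we say that a function or a measure has the sign pattern $(-,+)$, for instance, either part may be absent.

\section{Factorizing Thorin densities and counting zeros}

The following lemma is a particular case of the factorization of \cite{Si2,Kw}. We include its short proof.

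\begin{LEM}\label{Fact}
A finite linear combination of independent Gamma random variables has the same law as
$$c_1\bL_1+\cdots+c_n\bL_n\;+\;V\times\bL,$$
where the $c_i$ are real constants, the $\bL_i$ are copies of $\bL$, and $V$ is a real random variable. If all the coefficients are positive, one can take $V\ge0$.
\end{LEM}

\begin{proof}
Let $Y$ be a sum of Gamma variables with shapes $\theta_i$ and rates $\lambda_i>0$. Then
$$\log\EE[e^{-zY}]\;=\;\int_0^\infty\left(\frac1{z+u}-\frac1u\right)\theta(u)\,du,\qquad\theta(u)=\sum_i\theta_i\Un_{\{u\ge\lambda_i\}}.$$
Split $\theta$ into its integer and fractional parts. The integer part is a bounded non-decreasing step function, and corresponds to a finite sum of exponential variables. The fractional part takes its values in $[0,1]$ and vanishes near zero. By Steutel's characterization of exponential mixtures, see Theorem 51.12 in \cite{S}, any such function corresponds to a random variable $V\times\bL$ with $V\ge0$. For coefficients of both signs, it remains to note that $v\bL-v'\bL'$ is a mixture of $v\bL$ and $-v'\bL$ for all $v,v'\ge0$.
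\end{proof}

We will work with linear functionals $\Lambda$ of three types:
\begin{align*}
\mbox{(I)}\quad&\Lambda\varphi=\varphi'''(m)+A\varphi''(m)+B\varphi'(m),&&A^2\le4B;\\
\mbox{(II)}\quad&\Lambda\varphi=\varphi(b)-\varphi(a)-\kappa\varphi'(m),&&0\le\kappa\le2\min(m-a,b-m);\\
\mbox{(III)}\quad&\Lambda\varphi=\varphi'(a)+\varphi'(b)+\kappa(\varphi(b)-\varphi(a)),&&\kappa(b-a)\ge-2.
\end{align*}
Here $a<m<b$. We say that $\Lambda$ is \emph{admissible} for a regular density $f$ if it is of type (I) or (II), or if it is of type (III) and $k_-=0$. We set
\begin{equation}\label{h}
h(y)\;=\;\Lambda[f(\,\cdot-y)],\qquad y\in\rl.
\end{equation}

\begin{LEM}\label{Three}
If $f$ is regular and $\Lambda$ is admissible, then $h$ has at most three real zeros, counted with multiplicity.
\end{LEM}

\begin{proof}
We use two classical facts, for which we refer to Chapters 5 and 7 in \cite{Ka}. First, convolution with a Gaussian density or with the density of $c\bL$ does not increase the number of sign changes. Second, if a non-zero bounded function has $n$ sign changes, then its convolution with a Gaussian density has at most $n$ zeros counted with multiplicity. The latter is Laguerre's rule of signs for Laplace transforms.

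Write $f=\gamma*\gamma*\rho$, where $\gamma$ is a centered Gaussian density and $\rho\in\cT$. Then $h=\gamma*h_1$, where $h_1$ is associated with $\gamma*\rho$ by (\ref{h}). The Fourier transform shows that $h_1\not\equiv0$. It is hence enough to prove that $h_1$ has at most three sign changes. This property is preserved under weak limits in $\rho$, along which $h_1$ converges pointwise. By Lemma \ref{Fact} and the first fact, we may therefore replace $\rho$ by the density $q$ of $V\times\bL$, where $V$ takes finitely many non-zero values, all positive in the case of type (III).

The function $p(y)=q(-y)$ is a finite positive combination of functions $e^{-uy}\Un_{\{y>0\}}$ and $e^{uy}\Un_{\{y<0\}}$ with $u>0$. Only the latter occur for type (III). We have $h_1=\gamma*h_0$, where $h_0$ is associated with $q$ by (\ref{h}), with derivatives in the sense of distributions.

\smallskip

\emph{Type} (I). Here $h_0(y)=(-p'''+Ap''-Bp')(y-m)$. Since $u^2\pm Au+B\ge0$, this is a non-positive function on $(-\infty,m)$ and a non-negative function on $(m,\infty)$, to which a combination of $\delta_m,\delta_m',\delta_m''$ is added. Erase the function on $[m-\eta,m+\eta]$, and replace $\delta'_m,\delta''_m$ by difference quotients carried by $\{m-\eta,m,m+\eta\}$. The resulting measure has the sign pattern $(-,*,*,*,+)$, with three arbitrary signs in the middle, and so it has at most three sign changes. Its convolution with $\gamma$ tends to $h_1$ as $\eta\to0$.

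\smallskip

\emph{Type} (II). Here
$$h_0(y)\;=\;p(y-b)\,-\,p(y-a)\,+\,\kappa\,p'(y-m).$$
On $(b,\infty)$, this is a positive combination of the functions
$$e^{-u(y-m)}\left(e^{u(b-m)}-e^{-u(m-a)}-\kappa u\right).$$
They are non-negative because the bracket is at least $2\sinh(\kappa u/2)-\kappa u$. Symmetrically, $h_0\le0$ on $(-\infty,a)$. On $(a,m)$ and on $(m,b)$, each of the three terms of $h_0$ is non-decreasing. Indeed, $p$ is non-decreasing and convex on $(-\infty,0)$, and non-increasing and convex on $(0,\infty)$. Thus $h_0$ has the pattern $(-,+)$ on each side of $m$. Whatever the sign of its atom at $m$, it has at most three sign changes.

\smallskip

\emph{Type} (III). Here
$$h_0(y)\;=\;-p'(y-a)-p'(y-b)+\kappa\,(p(y-b)-p(y-a)).$$
This measure vanishes on $(b,\infty)$ and has positive atoms at $a$ and $b$. Write $a=c-x$ and $b=c+x$. On $(-\infty,a)$, it is a positive combination of the functions
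$$-2e^{u(y-c)}\,(u\cosh(ux)+\kappa\sinh(ux)),$$
which are non-positive since $\kappa x\ge-1$. On $(a,b)$, the function $e^{-\kappa(y-b)}h_0(y)$ is a positive combination of the non-increasing functions $(\kappa-u)e^{(u-\kappa)(y-b)}$. Altogether, $h_0$ has the pattern $(-,+,-,+)$.
\end{proof}

\begin{REMS}\label{Bell}
Take type (I) with $A=B=0$ and apply Rolle's theorem. We recover the first three orders of the bell-shape \cite{Kw}: if $f$ is regular, then $f',f'',f'''$ have exactly one, two and three zeros, which are simple and interlace. In particular the mode $M$ is the only critical point, and
$$H\;=\;-f''(M)\;>\;0.$$
The set $\{f''<0\}$ is an interval, on which $f''$ decreases and then increases. At the only zero of $f'''$ in this interval, one has $f^{(4)}>0$.
\end{REMS}

\begin{LEM}\label{Sign}
Let $f$ be regular and let $\Lambda$ be admissible, with $\Lambda f=\Lambda f'=0$. There exist $y_0\in\rl$ and a smooth positive function $g$ such that
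$$h(y)\;=\;y^2\,(y-y_0)\,g(y).$$
In particular, $h>0$ on $(0,\infty)$ or $h<0$ on $(-\infty,0)$.
\end{LEM}

\begin{proof}
We have $\Lambda\varphi=\Lambda_0\varphi'$ where, according to the type, $\Lambda_0\varphi$ equals
$$\varphi''(m)+A\varphi'(m)+B\varphi(m),\qquad\int_a^b\!\varphi\,-\,\kappa\varphi(m),\qquad\varphi(a)+\varphi(b)+\kappa\!\int_a^b\!\varphi.$$
Hence $h=-G'$ with $G(y)=\Lambda_0[f(\,\cdot-y)]$. The function $G$ vanishes at $\pm\infty$, so that $h$ has a zero of odd order. By assumption, $h(0)=h'(0)=0$. Lemma \ref{Three} now gives the factorization, with a function $g$ which does not vanish. If $g$ were negative, then $G$ would decrease and then increase, and would be negative everywhere. But $\int G=\Lambda_01$ equals $B$, $b-a-\kappa$ or $2+\kappa(b-a)$, and these numbers are non-negative.
\end{proof}

\section{Some properties of a two-parameter interpolation}

\subsection{An alternative}

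Consider a law in $\cT$ with $k_+\ge k_-$ and $k_+\not\equiv k_-$. Set
$$\Delta(dr)=\frac{k_+(r)-k_-(r)}{r}\,dr,\qquad\psi(\xi)=\int_0^\infty\left(e^{{\rm i}\xi r}-1-{\rm i}\xi r\Un_{\{r\le1\}}\right)\Delta(dr).$$
Let $e^{\Psi}$ be the characteristic function of the symmetric law having the same Gaussian component, and the function $k_-$ on both sides. On the triangle
$$T\;=\;\{(s,t),\;0\le t\le s\le1\},$$
we define $X_{s,t}$ by
$$\EE[e^{{\rm i}\xi X_{s,t}}]\;=\;\exp\left(\Psi(\xi)+s\,\psi(\xi)+t\,\psi(-\xi)\right).$$
Its positive and negative jumps are governed by the completely monotonic functions $(1-s)k_-+sk_+$ and $(1-t)k_-+tk_+$. The law of $X_{1,0}$ is a translate of the given law, and $X_{s,s}$ is symmetric. We write $f=f_{s,t}$ for the density, and the quantities $M$ and $H$ attached to $f$ become functions of $(s,t)$. A dot stands for either of the derivatives $\partial_s,\partial_t$, which are one-sided on the boundary.

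Suppose that the given law is regular. By Fourier inversion, $f_{s,t}(x)$ is then smooth in $(s,t,x)$, and
\begin{equation}\label{Gen}
\begin{aligned}
\partial_sf(x)&=\int_0^\infty\left(f(x-r)-f(x)+rf'(x)\Un_{\{r\le1\}}\right)\Delta(dr),\\
\partial_tf(x)&=\int_0^\infty\left(f(x+r)-f(x)-rf'(x)\Un_{\{r\le1\}}\right)\Delta(dr).
\end{aligned}
\end{equation}
These formul\ae\ can be differentiated in $x$ under the integral sign. By Remark \ref{Bell} and the implicit function theorem, $M$ is smooth on $T$ and
\begin{equation}\label{Mdot}
\dot M\;=\;\dot f'(M)/H.
\end{equation}

\begin{PROP}\label{Alt}
Suppose that the given law is regular, and fix $(s,t)\in T$. If $\Lambda$ is of type {\rm(I)} or {\rm(II)} and if $\Lambda f=\Lambda f'=0$, then
$$\Lambda(\partial_sf)>0\qquad\mbox{or}\qquad\Lambda(\partial_tf)<0.$$
\end{PROP}

\begin{proof}
Since $\Lambda f=\Lambda f'=0$, it follows from (\ref{Gen}) that
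\begin{equation}\label{Var}
\Lambda(\partial_sf)=\int_0^\infty h(r)\,\Delta(dr),\qquad\Lambda(\partial_tf)=\int_0^\infty h(-r)\,\Delta(dr).
\end{equation}
We conclude by Lemma \ref{Sign}.
\end{proof}

This will be combined with the following observation. From a point of $T$ with $s>t$, one can always decrease $s$ or increase $t$. A smooth function $\Phi$ which is minimal at such a point satisfies therefore
\begin{equation}\label{Min}
\partial_s\Phi\;\le\;0\;\le\;\partial_t\Phi.
\end{equation}
The same holds if $\Phi$ is minimized over a strip $T_\lambda=T\cap\{s-t\le\lambda\}$.

\subsection{The third derivative at the mode}

\begin{PROP}\label{Third}
Let $f$ be regular, with $k_+\ge k_-$ and $k_+\not\equiv k_-$. Then $f'''(M)>0$ and $f''>-H$ on $(M,\infty)$. In particular,
\begin{equation}\label{Slope}
|f'(M+r)|\;<\;Hr\qquad\mbox{for every $r>0$.}
\end{equation}
\end{PROP}

\begin{proof}
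By Remark \ref{Bell}, the first assertion implies the others. Consider the smooth function $J=f'''(M)/H$ on $T$, which vanishes on the diagonal. From (\ref{Mdot}) we get $\dot H=-\dot f''(M)-J\dot f'(M)$, and then $H\dot J=\Lambda\dot f$ with
$$\Lambda\varphi\;=\;\varphi'''(M)+J\varphi''(M)+\left(J^2+\frac{f^{(4)}(M)}{H}\right)\varphi'(M).$$
Since $f'(M)=0$, $f''(M)=-H$ and $f'''(M)=JH$, we have $\Lambda f=\Lambda f'=0$. By Remark \ref{Bell}, $f^{(4)}(M)>0$ wherever $J=0$. By compactness there is $\eta>0$ such that $f^{(4)}(M)>0$ wherever $|J|\le\eta$. At all such points, $\Lambda$ is of type (I).

Suppose that $J(1,0)\le0$. We claim that there is a point with $s>t$ and $|J|\le\eta$ which minimizes $J$ over some strip $T_\lambda$. If $\min_TJ=0$, we take the point $(1,0)$. Otherwise, the continuous function $\lambda\mapsto\min_{T_\lambda}J$ vanishes at $0$ and is negative at $1$. It takes some value in $[-\eta,0)$, and we choose a corresponding minimizer. At this point, (\ref{Min}) contradicts Proposition \ref{Alt}.
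\end{proof}

\section{Proof of Theorems A and B}

If $f$ is regular and $0<\ell<f(M)$, we denote by $a<M<b$ the two solutions of $f(x)=\ell$. They depend smoothly on $\ell$ and on the parameters. We have
\begin{equation}\label{ab}
\partial_\ell a=\frac1{f'(a)},\qquad\partial_\ell b=\frac1{f'(b)},\qquad\dot a=-\frac{\dot f(a)}{f'(a)},\qquad\dot b=-\frac{\dot f(b)}{f'(b)},
\end{equation}
where $\ell$ is kept fixed in the last two formul\ae.

\subsection{Proof of Theorem B}

We begin with the sufficiency. The condition $k_+\ge k_-$ does not depend on $\tau$, and the symmetric case is obvious. So we consider a single random variable $X$, with $k_+\ge k_-$ and $k_+\not\equiv k_-$.

Suppose first that $X=\eps\mathbf{C}+Y$, where $\eps>0$, $\mathbf{C}$ is a standard Cauchy variable, and $Y$ has a regular density and a finite fourth moment. The Cauchy term only serves to control the tails. We have $X_{s,t}=\eps\mathbf{C}+Y_{s,t}$, where the fourth moment of $Y_{s,t}$ is bounded on $T$, and
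$$\mu\;=\;\EE[Y_{s,t}]\;=\;(s-t)\int_1^\infty r\,\Delta(dr).$$
By unimodality, it is enough to show that the function
$$\Phi(s,t,\ell)\;=\;\frac{a+b}{2}\,-\,M$$
is non-negative for $(s,t)\in T$ and $0<\ell<f_{s,t}(M)$.

Let us study $\Phi$ as $\ell\to0$. By (\ref{Gen}), (\ref{Mdot}) and (\ref{Slope}), for $t<s$ we have
$$\partial_t(\mu-M)\;=\;-\int_0^\infty\left(r+\frac{f'(M+r)}{H}\right)\Delta(dr)\;\le\;0.$$
Since $\mu=M=0$ on the diagonal, this shows that $\mu\ge M$ on $T$. Next, write $f(\mu+x)=\EE[\chi(x-Z)]$, where $\chi$ is the density of $\eps\mathbf{C}$ and $Z=Y_{s,t}-\mu$ is centered. On the event $\{|Z|\le|x|/2\}$, the remainder $\chi(x-Z)-\chi(x)+Z\chi'(x)$ is $O(Z^2x^{-4})$. The complementary event contributes $O(x^{-4})$ to its expectation, by the bound on the fourth moment. Hence
$$f(\mu+x)\;=\;\frac{\eps}{\pi x^2}\left(1+O(x^{-2})\right)\qquad\mbox{as $|x|\to\infty$,}$$
uniformly on $T$. As $\ell\to0$, we have $a\to-\infty$ and $b\to+\infty$ uniformly on $T$. The equality $f(a)^{-1/2}=f(b)^{-1/2}$ then gives $(b-\mu)-(\mu-a)\to0$. Therefore $\Phi\to\mu-M\ge0$, uniformly on $T$. At the other end, when $f(M)-\ell\to0$, both $a-M$ and $b-M$ tend to zero uniformly on $T$, and so does $\Phi$.

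Suppose now that $\Phi$ takes a negative value. By the above, it attains its minimum at some point $(s,t,\ell)$ with $0<\ell<f(M)$. We have $s>t$, because $\Phi$ vanishes on the diagonal. By (\ref{ab}), the condition $\partial_\ell\Phi=0$ reads
$$f'(a)\;=\;-f'(b)\;=\;w\;>\;0.$$
From (\ref{Mdot}) and (\ref{ab}) we obtain $2w\dot\Phi=\Lambda\dot f$, where
$$\Lambda\varphi\;=\;\varphi(b)-\varphi(a)-\kappa\varphi'(M),\qquad\kappa=\frac{2w}{H}\cdot$$
Clearly $\Lambda f=0$, and $\Lambda f'=-2w+\kappa H=0$. Moreover, (\ref{Slope}) and $\Phi<0$ give
$$\kappa\;<\;2(b-M)\;<\;2(M-a),$$
so that $\Lambda$ is of type (II). Then (\ref{Min}) contradicts Proposition \ref{Alt}. This settles the particular case.

In the general case, replace $k_\pm(r)$ by $e^{-\eps r}k_\pm(r)$, add $\eps$ to the Gaussian variance, and add the variable $\eps\mathbf{C}$. We obtain random variables $X^\eps$ of the preceding kind, which converge in law to $X$ as $\eps\to0$. Along a subsequence, their modes converge to some $M\in[-\infty,\infty]$. The distribution function of $X$ is convex to the left of $M$ and concave to the right, so that $M$ is finite and is a mode of $X$. Since $X$ has a density, we get in the limit
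\begin{equation}\label{Int}
\pb[X-M\in I]\;\ge\;\pb[M-X\in I]
\end{equation}
for every interval $I\subset(0,\infty)$. This is the required property.

For the necessity, suppose that (\ref{Int}) holds for each $X_\tau$, with a mode $M_\tau$. As $\tau\to0$, the same convexity argument shows that $M_\tau\to0$. Besides, $\tau^{-1}\pb[X_\tau\in\cdot\,]$ converges vaguely on $\rl\setminus\{0\}$ to the L\'evy measure, see Corollary 8.9 in \cite{S}, and this measure has no atoms. Hence $\int_Ik_+(r)r^{-1}dr\ge\int_Ik_-(r)r^{-1}dr$ for every compact interval $I\subset(0,\infty)$, and $k_+\ge k_-$ by continuity.
\qed

\begin{REMS}\label{Dick}
Unimodality holds as soon as $k_+$ and $k_-$ are non-increasing \cite{Y}, but perfect skewness needs more. Consider the generalized Dickman law, with $k_+=\theta\Un_{(0,1)}$ and $k_-=0$. Its density equals $e^{-\gamma_E\theta}x^{\theta-1}/\Gamma(\theta)$ on $(0,1)$, where $\gamma_E$ is Euler's constant. For $\theta>1$ every mode is hence at least $1$. But $\pb[X\le1]=e^{-\gamma_E\theta}/\Gamma(\theta+1)$ tends to $e^{-\gamma_E}>1/2$ as $\theta\to1$. So for $\theta$ slightly larger than $1$, this self-decomposable law without negative jumps is not perfectly skew to the right.
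\end{REMS}

\subsection{Proof of Theorem A}

Here $k_\pm(r)=c_\pm r^{-\alpha}$ with $c_+>c_-$. Theorem B gives the weak inequality, and we must exclude equality. Since $f$ is analytic outside one point, it is strictly monotonic on each side of $M$ inside its support, and it is positive on $[M,\infty)$.

Let $f_\eps$ be the convolution of $f$ with the centered Gaussian density of variance $\eps$. It is regular and converges uniformly to $f$ with all its derivatives, so that its mode $M_\eps$ tends to $M$. By Proposition \ref{Third}, we have $f''\ge f''(M)=-H$ on $[M,\infty)$. This forces $H>0$, since otherwise $f$ would be non-decreasing on $[M,\infty)$. By analyticity, $f''$ cannot equal $-H$ on an interval. Hence (\ref{Slope}) holds for $f$.

After a translation, $f=f_{1,0}$ in the notation of Section 3. For $(s,t)$ close to $(1,0)$ the law of $X_{s,t}$ is stable, and its characteristic function is bounded by $e^{-c|\xi|^\alpha}$ for a fixed $c>0$. So $f_{s,t}(x)$ and $M$ are again smooth there, and (\ref{Gen}) and (\ref{Mdot}) remain valid.

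Suppose that $f(a)=f(b)$, with $a=M-x$, $b=M+x$ and $x>0$. By Theorem B, the function $\Phi(s,t,z)=f(M+z)-f(M-z)$ has a minimum at $(1,0,x)$. Differentiating in $z$, we get $f'(a)=-f'(b)$. Moreover $\dot\Phi=\Lambda\dot f$, where
$$\Lambda\varphi\;=\;\varphi(b)-\varphi(a)-\kappa\varphi'(M),\qquad\kappa=\frac{f'(a)-f'(b)}{H}\cdot$$
We have $\Lambda f=\Lambda f'=0$, and $0\le\kappa<2x$ by (\ref{Slope}). From (\ref{Var}) and (\ref{Min}) we deduce
\begin{equation}\label{Last}
\int_0^\infty h(r)\,\Delta(dr)\;\le\;0\;\le\;\int_0^\infty h(-r)\,\Delta(dr).
\end{equation}
Let $a_\eps<b_\eps$ be the points where $f_\eps$ takes the value $f(b)$. They converge to $a$ and $b$. Define $\Lambda_\eps$ as above, from $f_\eps,a_\eps,M_\eps,b_\eps$. This functional vanishes on $f_\eps$ and $f_\eps'$, and it is of type (II) for small $\eps$ because $\kappa<2x$. Applying Lemma \ref{Sign} and letting $\eps\to0$, we see that $h\ge0$ on $(0,\infty)$ or $h\le0$ on $(-\infty,0)$. Since $\Delta$ has a positive density, (\ref{Last}) shows that $h$ vanishes on one of the two half-lines. The same is then true of
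$$G(y)\;=\;\int_{a-y}^{b-y}f(z)\,dz\;-\;\kappa f(M-y),$$
because $G'=-h$ and $G(\pm\infty)=0$.

By Remark \ref{Bell} applied to $f_\eps$, the function $f''$ changes sign at most twice. Hence $f$ is convex near each end of its support. In either half-line, we can therefore choose $y$ such that $f$ is convex and not identically zero on $[a-y,b-y]$. The midpoint of this interval is $M-y$, and Jensen's inequality gives
$$G(y)\;\ge\;\left(1-\frac{\kappa}{2x}\right)\int_{a-y}^{b-y}f(z)\,dz\;>\;0.$$
This contradiction finishes the proof.
\qed

\section{Proof of Theorem C}

The conclusion is invariant under translation. It is also preserved under weak convergence, as one sees by writing it for intervals as in (\ref{Int}) and extracting a subsequence along which $x_c$ converges in $[0,\infty]$. We may hence assume that $f$ is the density of $\eps N+\eps\bL+Y_1$, where $N$ is standard Gaussian and $Y_1$ is a finite positive combination of Gamma variables.

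Let $\{Y_\tau\}$ be the associated subordinator, with L\'evy measure $\Pi\ne0$. For $\tau\in[0,1]$, let $f=f_\tau$ be the regular density of $\eps N+\eps\bL+Y_\tau$. With the notation of Section 4, we will prove that
\begin{equation}\label{W}
W(\tau,\ell)\;=\;f'(a)+f'(b)\;>\;0.
\end{equation}
This means that $x\mapsto f(c+x)-f(c-x)$ has a positive derivative at each of its positive zeros, which implies the theorem.

We first check (\ref{W}) near the two extreme levels. Since $f(a)=f(b)$, two integrations by parts give
$$W\;=\;\frac1{b-a}\int_a^b(z-a)(b-z)f'''(z)\,dz.$$
By Proposition \ref{Third} and compactness, $W>0$ when $\ell$ is close to $f(M)$, uniformly in $\tau$. On the other hand, $f+\eps f'$ is the density of $\eps N+Y_\tau$, so that $f'(b)\ge-\ell/\eps$. Since $\eps\bL+Y_\tau\ge0$, differentiating the Gaussian kernel gives $f'(a)\ge-a\ell/\eps^2$. Thus $W>0$ as soon as $a<-\eps$, which holds for small $\ell$ uniformly in $\tau$.

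We next consider $\tau=0$. If $q$ is the density of $\eps\bL$, the odd function $q(c+x)-q(c-x)$ has at most three sign changes on $\rl$. By Laguerre's rule, $f_0(c+x)-f_0(c-x)$ has at most three zeros counted with multiplicity. If $W(0,\ell)$ vanished, then for $c=(a+b)/2$ this function would have the two multiple zeros $\pm(b-a)/2$. Hence $W(0,\ell)$ does not vanish, and it is positive by continuity.

Suppose that (\ref{W}) fails. The zero set of $W$ is then compact and non-empty. Choose in it a point $(\tau,\ell)$ with the smallest possible $\tau$. We have $\tau>0$, and $W\ge0$ at all times up to $\tau$. So at this point,
$$W=0,\qquad\partial_\ell W=0,\qquad\partial^2_\ell W\ge0,\qquad\partial_\tau W\le0.$$
By (\ref{ab}), the first two derivatives of $f'(a)$ in $\ell$ are the values at $a$ of $f''/f'$ and $f'''/f'^2-f''^2/f'^3$, and similarly for $b$. The first three conditions become
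$$f'(a)=-f'(b)=w>0,\qquad f''(a)=f''(b),\qquad f'''(a)+f'''(b)\ge0.$$
Again by (\ref{ab}), we have $\partial_\tau W=\Lambda(\partial_\tau f)$ with
$$\Lambda\varphi\;=\;\varphi'(a)+\varphi'(b)+\kappa(\varphi(b)-\varphi(a)),\qquad\kappa=\frac{f''(a)}{w}\cdot$$
This functional is of type (III). This is clear if $\kappa\ge0$. If $\kappa<0$, then $a$ and $b$ belong to the interval $\{f''<0\}$, and Remark \ref{Bell} shows that $f''\le f''(a)$ on $[a,b]$. Integrating over $[a,b]$, we get $-2w\le\kappa w(b-a)$, as required.

Finally, we have $\Lambda f=\Lambda f'=0$ and $h''(0)=\Lambda f''=f'''(a)+f'''(b)\ge0$. In Lemma \ref{Sign}, this forces $y_0\le0$, so that $h>0$ on $(0,\infty)$. As in (\ref{Var}), we obtain
$$\partial_\tau W\;=\;\int_0^\infty h(r)\,\Pi(dr)\;>\;0,$$
which is a contradiction.
\qed

\begin{REMS}
The count for type (III) in Lemma \ref{Three} relies on the absence of negative jumps. We do not know whether the conclusion of Theorem C holds for stable laws with $0<\beta<1$.
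\end{REMS}

\section{Applications of the main results}

\subsection{Position of the mode and Fr\'echet means}

Let $X$ have a law in $\cT$. For $p>1$ such that $\EE[|X|^{p-1}]<\infty$, the Fr\'echet $p$-mean $m_p$ is the unique solution of
$$\EE[(X-m_p)_+^{p-1}]\;=\;\EE[(m_p-X)_+^{p-1}].$$
Thus $m_2$ is the mean, and we let $m_1$ be the median.

\begin{PROP}
Suppose that $k_+\ge k_-$ and $k_+\not\equiv k_-$, and let $M$ be the mode given by Theorem B. Then $(M-X)_+$ is stochastically smaller than $(X-M)_+$, and $M<m_p$ whenever $m_p$ is defined. If moreover $k_-=0$, then $p\mapsto m_p$ is strictly increasing.
\end{PROP}

\begin{proof}
The stochastic ordering is contained in (\ref{Int}). Set $D_c(x)=f(c+x)-f(c-x)$. This function is never zero almost everywhere, since the L\'evy measure is not symmetric. The number $m_p-c$ has the sign of $\int_0^\infty x^{p-1}D_c(x)\,dx$, and $D_M\ge0$ gives $m_p>M$.

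Suppose now that $k_-=0$, and take $c=m_p$ in Theorem C. The integral vanishes, so that $0<x_c<\infty$. For every $p'>p$ such that $m_{p'}$ is defined,
$$\int_0^\infty x^{p'-1}D_c(x)\,dx\;=\;\int_0^\infty\left(x^{p'-p}-x_c^{p'-p}\right)x^{p-1}D_c(x)\,dx\;>\;0,$$
whence $m_{p'}>m_p$.
\end{proof}

In the terminology of \cite{Ko,KNPW}, all non-degenerate generalized Gamma convolutions and all stable laws with $\beta=1$ are therefore truly positively skewed. Among stable laws, \cite{KNPW} treats the explicit case $\alpha=1/2$ and proposes a numerical criterion for the other one-sided ones.

\subsection{The median of the Mittag-Leffler distribution}

Let $\bM_\alpha=\mathbf{Z}_\alpha^{-\alpha}$, where $\mathbf{Z}_\alpha$ is the standard positive $\alpha$-stable random variable. We recall three facts from Sections 6.1 and 7 in \cite{Si1}. For $\alpha\in[1/2,1)$, the law of $\bM_\alpha$ is that of a centered spectrally negative $(1/\alpha)$-stable variable conditioned to be positive, and the two variables have the same mode, which is positive for $\alpha>1/2$. For $\alpha=1/2$, the mode, the median and the mean of $\bM_\alpha$ are in strictly increasing order. For $\alpha$ close to $1$, the median is larger than the mean.

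The next statement was predicted in \cite{Si1}. The argument is the one given there, which was conditional on perfect skewness.

\begin{PROP}
There exists $\alpha\in(1/2,1)$ such that the median of $\bM_\alpha$ does not lie between its mode and its mean.
\end{PROP}

\begin{proof}
Fix $\alpha\in(1/2,1)$, and let $f$ and $M$ be the density and the mode of $\bM_\alpha$. By Theorem A after reflection, $D(x)=f(M+x)-f(M-x)$ is negative on $(0,M)$. It is obviously positive on $(M,\infty)$. If $M$ is also the median, then $\int_0^\infty D(x)\,dx=0$, and
$$\EE[\bM_\alpha]-M\;=\;\int_0^\infty(x-M)D(x)\,dx\;>\;0.$$
So the three parameters never coincide. They depend continuously on $\alpha$. Hence the set where they are in non-decreasing order and the set where they are in non-increasing order are disjoint closed subsets of $[1/2,1)$. The first set is neither empty nor the whole interval. By connectedness, the two sets cannot cover $[1/2,1)$.
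\end{proof}

\end{document}
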